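\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ass}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gext}{\mathcal{G}_{\mathrm{ext}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the hydrodynamic limit]
{A short proof of the hydrodynamic limit for the Ginzburg-Landau
$\nabla\phi$ interface model with non-convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deuschel, Nishikawa and Vignaud derived the hydrodynamic limit of the
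Ginzburg-Landau $\nabla\phi$ interface model with Dirichlet boundary
conditions for a class of non-convex potentials. This paper gives a short
proof of their theorem. We obtain local equilibrium from an entropy bound
at microscopic time one, and identify the limit by comparing the interface
with smooth functions. The proof needs no infinite volume dynamics, no
variance estimate uniform in the tilt, and no discretization of the
macroscopic equation. In a supplementary section we also remove the
hypotheses on the Gibbs measures and on the surface tension.
\end{abstract}
\maketitle

\section{Introduction}
The Ginzburg-Landau $\nabla\phi$ model represents an interface by real
heights $\phi(x)$ above the sites of $\Z^d$. Each nearest neighbor bond
carries the energy $V(\phi(x)-\phi(y))$, where $V\in C^2(\R)$ is even, and
the heights follow the Langevin dynamics of the total energy. When space
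and height are rescaled by $N$ and time by $N^2$, the interface is expected
to follow the equation
\[
 \frac{\partial h}{\partial t}=\dive\{(\nabla\sigma)(\nabla h)\},
\]
in which $\sigma$ is the surface tension.

For potentials with $0<c_-\le V''\le c_+$, this was proved by Funaki and
Spohn \cite{FS97} on the torus and by Nishikawa \cite{N03} under Dirichlet
boundary conditions. Quantitative versions, also for convex potentials, are
given in \cite{AD,D24}. Deuschel, Nishikawa and Vignaud \cite{DNV} treated
non-convex $V$, assuming that each tilt has a unique ergodic Gibbs measure
and that $\sigma$ is strictly convex. These properties hold at high
temperature for the potentials of \cite{CD12,CDM09}.

The proof in \cite{DNV} avoids entropy production for the Dirichlet
dynamics. Instead it shows, by adapting the method of Fritz \cite{F82},
that tempered, shift invariant stationary measures of the infinite gradient
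dynamics are Gibbs measures. It also bounds the variances of the ergodic
ones uniformly in the tilt. With these two results it follows \cite{N03},
where the interface is compared with the solution of a discretized
equation. That comparison requires an $L^p$ gradient bound with $p>2$, an
oscillation inequality and a coupled local equilibrium.

Our aim is to prove the theorem of \cite{DNV} without any of these steps.
We use two observations.

The first is that entropy can be used after all. The initial law may be
singular, but by Girsanov's formula the relative entropy at microscopic
time one is $o(N^{d+2})$. This is much weaker than the customary bound
$O(N^d)$. It is nevertheless small compared with the space-time volume
$N^{d+2}$, and local equilibrium requires no more.

The second is that the comparison function need not solve any equation. In
the evolution of the $L^2$ distance between the interface and an arbitrary
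smooth function, the only term which is not affine in the interface is an
average of
\begin{equation}\label{def-W}
 W(a,p)=\sum_{i=1}^d(a_i-p_i)
 \Bigl(V'(a_i)-\frac{\partial\sigma}{\partial u_i}(p)\Bigr),
 \qquad a,p\in\R^d.
\end{equation}
Here $a$ is the microscopic gradient and $p$ is the slope of the smooth
function. In equilibrium the mean of $W$ is at least $1$, which compensates
the It\^o correction. Since $p$ is bounded, $W$ is bounded from below, so
Fatou's lemma applies and second moments suffice. We let the smooth
function approach the solution only after $N\to\infty$.

The tools behind these observations are known. The use of entropy to prove
local equilibrium is due to Guo, Papanicolaou and Varadhan \cite{GPV}, and
we implement it by the time reversal argument of Lyons and Zheng \cite{LZ}.
The $L^2$ comparison for this model and the two thermodynamic identities go
back to \cite{FS97}; the identities appear in \cite{DNV} for non-convex
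$V$. Testing a monotone equation against arbitrary smooth functions is
Minty's device \cite{M62}. No result of these papers is assumed below. We
use only textbook facts on stochastic calculus, relative entropy, ergodic
theory and monotone parabolic equations.

The paper is organized as follows. Section~2 contains the setting and the
statements. In Section~3 we prove the inequality for $W$, and in Section~4
we complete the proof of the theorem of \cite{DNV}. Section~5 is not needed
for that proof. It shows that the assumptions on the Gibbs measures and on
$\sigma$ can be dropped. This covers the phase coexistence example of
Biskup and Koteck\'y \cite{BK07}, which was left open in \cite{DNV}.

\section{Model and main result}
\subsection{Model}
Fix a bounded Lipschitz domain $D\subset\R^d$ and a compactly supported
$f\in C^2(\R^d)$. With $B(\theta,l)=\theta+[-l/2,l/2)^d$, put
\[
 D_N=\{x\in\Z^d;\,B(x/N,5/N)\subset D\},\qquad
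 \psi^N(x)=N^{d+1}\int_{B(x/N,1/N)}f(\theta)\,d\theta.
\]
We call $B(x/N,1/N)$ the cell of $x$. The heights solve
\begin{equation}\label{SDE}
 \begin{cases}
 d\phi_t(x)=-U_x(\phi_t)\,dt+\sqrt2\,dw_t(x),&x\in D_N,\\
 \phi_t(x)=\psi^N(x),&x\notin D_N,
 \end{cases}
\end{equation}
where $U_x(\phi)=\sum_{|y-x|=1}V'(\phi(x)-\phi(y))$ and the $w_t(x)$ are
standard Brownian motions, independent of each other and of $\phi_0$. The
macroscopic height is
\[
 h^N(t,\theta)=N^{-1}\phi_{N^2t}(x)
 \quad\text{for $\theta$ in the cell of $x$.}
\]

\begin{ass}\label{ass-pot}
We have $V=V_0+g$, where $V_0,g\in C^2(\R)$ are even,
$0<c_-\le V_0''\le c_+<\infty$, and $g'$, $g''$ are bounded.
\end{ass}

\subsection{Notations}
For a function on the lattice we write
$\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$ and
$\nabla\phi=(\nabla_i\phi)_{i=1}^d$. For $a\in\R^d$ let
$\bV(a)=\sum_iV(a_i)$ and $\bV'(a)=(V'(a_i))_{i=1}^d$. The letters $c,C$
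denote positive constants which do not depend on the size of the system.
Put $K=\sup|V''|$. Assumption~\ref{ass-pot} gives, for $a,p\in\R^d$,
\begin{gather}
 |\bV'(a)|\le K|a|,\qquad c|a|^2-C\le\bV(a)\le C(1+|a|^2),\label{growth}\\
 (a-p)\cdot\bV'(a)\ge c|a|^2-C(1+|p|^2).\label{coercive}
\end{gather}
For finite $\Lambda\subset\Z^d$, let
\[
 \overline\Lambda=\Lambda\cup\bigcup_{i=1}^d(\Lambda-e_i),\qquad
 H_\Lambda(\phi)=\sum_{x\in\overline\Lambda}\bV(\nabla\phi(x)).
\]
Then $U_x=\partial H_\Lambda/\partial\phi(x)$ for $x\in\Lambda$. If $\zeta$
is supported in $\Lambda$, then $\nabla\zeta$ is supported in
$\overline\Lambda$ and
\begin{equation}\label{sbp}
 \sum_x\zeta(x)U_x(\phi)=\sum_x\nabla\zeta(x)\cdot\bV'(\nabla\phi(x)).
\end{equation}
The cells of $\overline{D_N}$ lie in $D$, and those of $D_N$ eventually
cover any compact subset of $D$. Hence $N^{-d}|D_N|$ and
$N^{-d}|\overline{D_N}|$ both tend to $|D|$.

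Let $\X=\{\nabla\phi;\,\phi\in\R^{\Z^d}\}$, with the product topology and
the shifts $\tau_x\eta=\eta(x+\cdot)$. We also regard $U_x$ as a function
of $\eta=\nabla\phi$. A probability measure $\mu$ on $\X$ is tempered if
$E^\mu|\eta(x)|^2<\infty$ for all $x$. It is a Gibbs measure if it
satisfies the DLR equations, which read as follows in height variables. Let
$\Lambda$ be finite and normalize $\phi$ to vanish at a site outside
$\Lambda$. Then, given the heights outside $\Lambda$, those in $\Lambda$
have a density proportional to $e^{-H_\Lambda}$. We write $\G$ for the set
of tempered, shift invariant Gibbs measures and $\Gext$ for its ergodic
elements. The tilt of $\mu\in\G$ is $E^\mu[\eta(0)]$.

\subsection{Assumptions on Gibbs measures and the surface tension}
Let $Q_n=\{0,\dots,n-1\}^d$ and $u\in\R^d$. Integrating over the
$n$-periodic functions $\zeta$ with $\zeta(0)=0$, define
\[
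 Z_{n,u}=\int\exp\Bigl(-\sum_{x\in Q_n}\bV(u+\nabla\zeta(x))\Bigr)
 \prod_{x\in Q_n\setminus\{0\}}d\zeta(x).
\]
Let $\mu_{n,u}$ be the law of $\eta=u+\nabla\zeta$ under the corresponding
probability measure. It is shift invariant. The surface tension is
\begin{equation}\label{def-sigma}
 \sigma(u)=\lim_{n\to\infty}\sigma_n(u),\qquad
 \sigma_n(u)=-n^{-d}\log(Z_{n,u}/Z_{n,0}).
\end{equation}
The limit exists under the first of the next two assumptions, see
Lemma~\ref{lem-stress}.

\begin{ass}\label{ass-uniq}
For every $u\in\R^d$, exactly one $\mu_u\in\Gext$ has tilt $u$, and
$\mu_{n,u}\to\mu_u$ weakly as $n\to\infty$.
\end{ass}

\begin{ass}\label{ass-sigma}
The function $\sigma$ is $C^1$, its gradient is Lipschitz continuous, and
$(u-p)\cdot(\nabla\sigma(u)-\nabla\sigma(p))\ge c|u-p|^2$ for all
$u,p\in\R^d$.
\end{ass}

We use Assumption~\ref{ass-sigma} only through its consequence
\begin{equation}\label{sigma-weak}
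 \text{$\sigma$ is convex,\quad $\nabla\sigma$ is Lipschitz,}\quad
 u\cdot\nabla\sigma(u)\ge c|u|^2-C.
\end{equation}

\subsection{Main result}
The macroscopic equation is
\begin{equation}\label{PDE}
 \begin{cases}
 \partial_th=\dive\{(\nabla\sigma)(\nabla h)\}&\text{in }(0,\infty)\times D,\\
 h(t)=f&\text{outside }D,\\
 h(0)=h_0&\text{in }D.
 \end{cases}
\end{equation}
Let $\mathcal W_t$ be the Hilbert space of $z\in L^2(0,t;H^1_0(D))$ with
$\partial_sz\in L^2(0,t;H^{-1}(D))$. It embeds continuously in
$C([0,t];L^2(D))$, and $C_c^\infty([0,t]\times D)$ is dense in it. A weak
solution of \eqref{PDE} is a function $h$ with $h(0)=h_0$ such that, for
every $t$, we have $h-f\in\mathcal W_t$ and the equation holds in
$L^2(0,t;H^{-1}(D))$. Under \eqref{sigma-weak} there is exactly one weak
solution for each $h_0\in L^2(D)$. For these standard facts see
\cite[Chapters 23 and 30]{Z90}.

\begin{theorem}\label{hydro}
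Suppose that Assumptions~\ref{ass-pot}, \ref{ass-uniq} and \ref{ass-sigma}
hold, and that $E\|h^N(0)-h_0\|_{L^2(D)}^2\to0$ for some $h_0\in L^2(D)$.
Let $h$ be the weak solution of \eqref{PDE}. Then, for every $t>0$,
\[
 \lim_{N\to\infty}E\|h^N(t)-h(t)\|_{L^2(D)}^2=0.
\]
\end{theorem}

This is Theorem~2.1 of \cite{DNV}, where it is assumed in addition that
$h_0\in C^2(D)$ and that $h_0-f$ has compact support in $D$. In Section~5
we replace one lemma of the proof and obtain the following extension.

\begin{theorem}\label{general}
Under Assumption~\ref{ass-pot} alone, the limit \eqref{def-sigma} exists
and satisfies \eqref{sigma-weak}. Moreover, Theorem~\ref{hydro} holds
without Assumptions~\ref{ass-uniq} and \ref{ass-sigma}.
\end{theorem}

\begin{example}
Let $V(a)=-\log\bigl(re^{-\kappa_1a^2/2}+(1-r)e^{-\kappa_2a^2/2}\bigr)$
with $0<r<1$ and $\kappa_1>\kappa_2>0$. For $d=2$ and suitable parameters
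there are two ergodic Gibbs measures with tilt zero \cite{BK07}, so
Assumption~\ref{ass-uniq} fails. Theorem~\ref{general} applies with
$V_0(a)=\kappa_2a^2/2$.
\end{example}

\section{Gibbs measures and thermodynamic identities}
Assumption~\ref{ass-pot} is in force from now on. The other two assumptions
are mentioned where they are used.

\subsection{Integration by parts}
A test function on $\X$ is a smooth function of finitely many coordinates
which is bounded together with each of its derivatives. Put
\[
 \partial_xF(\eta)=\frac{d}{d\epsilon}
 F(\eta+\epsilon\nabla1_{\{x\}})\Big|_{\epsilon=0},
\]
and consider, for a tempered $\mu$, the identity
\begin{equation}\label{IBP}
 E^\mu[\partial_xF]=E^\mu[FU_x]
 \quad\text{for all $x\in\Z^d$ and all test functions $F$.}
\end{equation}
By cutoff and $C^1$ approximation, it is enough to check \eqref{IBP} on a
fixed countable family of test functions, and it then also holds for linear
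functions of finitely many coordinates. If $\mu$ is shift invariant, it is
enough to check $x=0$. The following facts are classical, compare
\cite{BRW04,G88}. We include their proofs for the gradient setting.

\begin{lemma}\label{lem-gibbs}
A tempered measure is a Gibbs measure if and only if it satisfies
\eqref{IBP}. Every $\mu\in\G$ is a mixture of elements of $\Gext$.
\end{lemma}
\begin{proof}
The DLR equation for $\Lambda=\{x\}$ gives \eqref{IBP} by integration by
parts. Conversely, fix $\Lambda$, normalize $\phi$ at a site outside
$\Lambda$, and let $\nu$ be the conditional law of the heights in $\Lambda$
given the others. Apply \eqref{IBP} to products of a function of the
heights in $\Lambda$ and a function of finitely many other heights. We find
that, almost surely,
\[
 \int(\partial_xF-F\partial_xH_\Lambda)\,d\nu=0,\qquad x\in\Lambda,
\]
for a countable dense set of $F\in C_c^1(\R^\Lambda)$, hence for all of
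them. Replacing $F$ by $e^{H_\Lambda}F$ shows that $e^{H_\Lambda}\nu$ has
zero distributional gradient. It is therefore a multiple of Lebesgue
measure, which is the DLR equation.

Now let $\mu\in\G$, and let $G$ be a bounded shift invariant function. Take
test functions $G_k\to G$ in $L^2(\mu)$. Translating $G_k$ does not change
its distance from $G$, so we may assume $\partial_0G_k=0$. Applying
\eqref{IBP} to $G_kF$ gives, in the limit,
$E^\mu[G(\partial_0F-FU_0)]=0$. Hence almost every ergodic component of
$\mu$ satisfies \eqref{IBP}. Almost every component is also tempered.
\end{proof}

\subsection{Thermodynamic identities}
\begin{lemma}\label{lem-virial}
If $\mu\in\Gext$ has tilt $u$, then
$E^\mu[(\eta(0)-u)\cdot\bV'(\eta(0))]=1$.
\end{lemma}
\begin{proof}
For $\eta=\nabla\phi$, define
\[
 \chi_\ell(x)=\phi(x)-\ell^{-d}\sum_{y\in Q_\ell}\phi(x+y),\qquad
 \bar\eta_\ell(x)=\ell^{-d}\sum_{y\in Q_\ell}\eta(x+y).
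\]
Both are stationary fields of local linear functions of $\eta$. We have
\begin{equation}\label{decomp}
 \eta=\bar\eta_\ell+\nabla\chi_\ell,\qquad
 \lim_{\ell\to\infty}E^\mu|\bar\eta_\ell(0)-u|^2=0,
\end{equation}
the latter by the mean ergodic theorem. Now \eqref{IBP} with
$F=\chi_\ell(0)$, the formula
$U_0=\sum_i\{V'(\eta_i(-e_i))-V'(\eta_i(0))\}$ and shift invariance give
\[
 1-\ell^{-d}=E^\mu[\chi_\ell(0)U_0]
 =E^\mu[\nabla\chi_\ell(0)\cdot\bV'(\eta(0))].
\]
Let $\ell\to\infty$ and use \eqref{decomp}.
\end{proof}

On the torus, integrating by parts in each of the $n^d-1$ variables
$\zeta(x)$ and summing gives
$E^{\mu_{n,u}}[(\eta(0)-u)\cdot\bV'(\eta(0))]=1-n^{-d}$. By
\eqref{coercive}, it follows that
\begin{equation}\label{torus-moment}
 E^{\mu_{n,u}}|\eta(0)|^2\le C(1+|u|^2).
\end{equation}
The next lemma is the only place where Assumption~\ref{ass-uniq} enters.

\begin{lemma}\label{lem-stress}
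Under Assumption~\ref{ass-uniq} the limit \eqref{def-sigma} exists. If
Assumption~\ref{ass-sigma} holds as well, then
\begin{equation}\label{stress}
 E^\mu[\bV'(\eta(0))]=\nabla\sigma(u)
 \quad\text{for every $\mu\in\Gext$ with tilt $u$.}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{torus-moment} and weak convergence,
$\nabla\sigma_n(u)=E^{\mu_{n,u}}[\bV'(\eta(0))]$ converges to
$j(u):=E^{\mu_u}[\bV'(\eta(0))]$ and is bounded by $C(1+|u|)$. Since
$\sigma_n(0)=0$, the functions $\sigma_n$ converge. Jensen's inequality and
$V''\le K$ give
\[
 \sigma_n(u+q)\le\sigma_n(u)+q\cdot\nabla\sigma_n(u)+\tfrac K2|q|^2,
 \qquad q\in\R^d.
\]
Hence $\sigma(u+q)\le\sigma(u)+q\cdot j(u)+\frac K2|q|^2$ for all $q$. As
$\sigma$ is differentiable, this forces $j(u)=\nabla\sigma(u)$.
\end{proof}

\begin{prop}\label{prop-W}
Suppose that \eqref{sigma-weak} and \eqref{stress} hold. Then the function
\eqref{def-W} satisfies $E^\mu[W(\eta(0),p)]\ge1$ for all $\mu\in\G$ and
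$p\in\R^d$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-gibbs} we may assume that $\mu$ is ergodic, with tilt
$u$. Lemma~\ref{lem-virial}, \eqref{stress} and the convexity of $\sigma$
give
\[
 E^\mu[W(\eta(0),p)]
 =1+(u-p)\cdot(\nabla\sigma(u)-\nabla\sigma(p))\ge1.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{hydro}}
Throughout this section $t>0$ is fixed, $N$ is large, and the initial data
are as in Theorem~\ref{hydro}. We extend $h_0$ by $f$ outside $D$ and write
$\|\cdot\|$ for the norm of $L^2(\R^d)$. Let $\nabla^N$ be the vector of
difference quotients $\nabla^N_iz=N\{z(\cdot+e_i/N)-z\}$. Thus
$\nabla^Nh^N(s)=\nabla\phi_{N^2s}(x)$ on the cell of $x$.

\subsection{A priori bounds}
We call $v$ a comparison function if $v-f\in C_c^\infty([0,t]\times D)$.
For such $v$, put
\[
 v^N(s,\theta)=N^{-1}\psi^N(x)+(v-f)(s,x/N)
 \quad\text{for $\theta$ in the cell of $x$.}
\]
Then $v^N$, $\partial_sv^N$ and $\nabla^Nv^N$ converge uniformly to $v$,
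$\partial_sv$ and $\nabla v$, and are supported in a fixed compact set. For
large $N$ the difference $z^N=h^N-v^N$ vanishes outside the cells of $D_N$,
and $\nabla^Nz^N$ vanishes outside those of $\overline{D_N}$. It\^o's
formula and \eqref{sbp} give
\begin{multline}\label{ito}
 \tfrac12E\|z^N(t)\|^2=\tfrac12E\|z^N(0)\|^2+tN^{-d}|D_N|\\
 -E\int_0^t\!\!\int_D
 \bigl\{\nabla^Nz^N\cdot\bV'(\nabla^Nh^N)+z^N\partial_sv^N\bigr\}
 \,d\theta\,ds.
\end{multline}
The martingale term has mean zero, because the drift in \eqref{SDE} is
Lipschitz and $\phi_0$ is square integrable. Taking $v=f$ in \eqref{ito},
at all times up to $t$, and using \eqref{coercive}, we obtain
\begin{equation}\label{energy}
 \sup_{s\le t}E\|h^N(s)\|^2+\int_0^tE\|\nabla^Nh^N(s)\|^2\,ds\le C.
\end{equation}

The process \eqref{SDE} is a gradient diffusion on $\R^{D_N}$, reversible
with respect to the probability measure
$\pi_N=Z_N^{-1}e^{-H_{D_N}}d\phi$. Let $\nu_N$ be the law of $\phi_1$, the
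configuration at microscopic time one. We write
$\Ent(\nu|\pi)=\int\log(d\nu/d\pi)\,d\nu$.

\begin{lemma}\label{lem-entropy}
We have $\Ent(\nu_N|\pi_N)=o(N^{d+2})$.
\end{lemma}
\begin{proof}
Let $e(s)=E\sum_{x\in\Z^d}|\nabla\phi_s(x)|^2$. Since
$E\|h^N(0)-h_0\|^2\to0$ and translations are continuous in $L^2(\R^d)$,
\[
 N^{-d-2}e(0)=\sum_{i=1}^dE\|h^N(0,\cdot+e_i/N)-h^N(0)\|^2\to0.
\]
By \eqref{SDE} and $\sum_xU_x^2\le C\sum_x|\nabla\phi(x)|^2$, we have
$e(s)\le C\{e(0)+N^d+\int_0^se(r)\,dr\}$ for $s\le1$. Gronwall's lemma
gives $\sup_{s\le1}e(s)=o(N^{d+2})$.

Let $\gamma_N$ be the law of $\phi_0+\sqrt2w_1$ on $\R^{D_N}$. Relative
entropy decreases when paths are projected to their endpoints, so
Girsanov's formula yields
\[
 \Ent(\nu_N|\gamma_N)\le\frac14E\int_0^1\sum_{x\in D_N}U_x(\phi_s)^2\,ds
 =o(N^{d+2}).
\]
The density of $\gamma_N$ is at most $(4\pi)^{-|D_N|/2}\le1$. Therefore
\[
 \Ent(\nu_N|\pi_N)\le\Ent(\nu_N|\gamma_N)+E[H_{D_N}(\phi_1)]+\log Z_N.
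\]
By \eqref{growth}, the middle term is at most $C(N^d+e(1))$, and
$H_{D_N}\ge c\sum_{x\in D_N}(\nabla_1\phi(x))^2-CN^d$. The change of
variables from $(\phi(x))_{x\in D_N}$ to $(\nabla_1\phi(x))_{x\in D_N}$ is
triangular with Jacobian $\pm1$, so $\log Z_N\le CN^d$.
\end{proof}

\subsection{Local equilibrium}
The entropy controls the error in the integration by parts formula along
the dynamics. Write $U=(U_x)_{x\in D_N}$.

\begin{lemma}\label{lem-reversal}
Let $T>1$, and let $b:[1,T]\times\R^{D_N}\to\R^{D_N}$ be smooth and bounded
with bounded derivatives. Then
\[
 A:=\int_1^T\bigl(b\cdot U-\dive_\phi b-|b|^2\bigr)(s,\phi_s)\,ds
 \quad\text{satisfies}\quad E[A]\le\Ent(\nu_N|\pi_N).
\]
\end{lemma}
\begin{proof}
Let $E_\pi$ refer to the stationary process on $[1,T]$, and let
$J=\int_1^Tb(s,\phi_s)\circ d\phi_s$ be the Stratonovich integral. By
\eqref{SDE},
\[
 A+J=\sqrt2\int_1^Tb\cdot dw_s-\int_1^T|b|^2\,ds.
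\]
Since $b$ is bounded, $E_\pi[e^{A+J}]=1$. Now reverse time by
$s\mapsto1+T-s$, both in the path and in $b$. This preserves the stationary
law and $A$, and changes the sign of $J$, which is a limit of symmetric
Riemann sums. Hence $E_\pi[e^{A-J}]=1$ as well, and
$E_\pi[e^A]\le E_\pi[e^A\cosh J]=1$.

By the Markov property, the law of our process on $[1,T]$ has relative
entropy $\Ent(\nu_N|\pi_N)$ with respect to the stationary one. The entropy
inequality $E[A]\le\Ent(\nu_N|\pi_N)+\log E_\pi[e^A]$ finishes the proof.
\end{proof}

Choose $(S,X)$ uniformly in $(0,t)\times\overline{D_N}$, independently of
the dynamics, and put
\[
 \Theta_N=(S,X/N),\qquad \eta_N=\tau_X\nabla\phi_{N^2S}.
\]

\begin{prop}\label{prop-local}
The sequence $(\Theta_N,\eta_N)$ is tight. If $(\Theta,\eta)$ is a limit in
law along a subsequence, then the conditional law of $\eta$ given $\Theta$
belongs to $\G$ almost surely.
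\end{prop}
\begin{proof}
By \eqref{energy}, $E|\eta_N(y)|^2\le C$ for every $y\in\Z^d$. This gives
tightness, and shows that the conditional law is almost surely tempered.
The limit $\Theta$ is uniform on $(0,t)\times D$.

Let $\alpha\in C_c^\infty((0,t)\times D)$ and let $F$ be a test function.
Shifting the summation variable $X$ gives
$E[\alpha(\Theta_N)\{F(\tau_{e_i}\eta_N)-F(\eta_N)\}]=O(1/N)$. The
conditional law is therefore shift invariant.

For $\lambda\in\R$, apply Lemma~\ref{lem-reversal} with $T=N^2t$ and
\[
 b_x(s,\phi)=\lambda\,\alpha(s/N^2,x/N)\,F(\tau_x\nabla\phi).
\]
For large $N$ this expression vanishes if $s\le1$ or $x\notin D_N$.
Dividing by $N^2t|\overline{D_N}|$ and using Lemma~\ref{lem-entropy}, we
get
\[
 \lambda E[\alpha(\Theta_N)(FU_0-\partial_0F)(\eta_N)]
 \le\lambda^2\sup\alpha^2\,\sup F^2+o(1).
\]
The variables $U_0(\eta_N)$ are bounded in $L^2$, so we may pass to the
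limit. Letting then $\lambda\to0$ from both sides gives
$E[\alpha(\Theta)(FU_0-\partial_0F)(\eta)]=0$. Thus the conditional law
satisfies \eqref{IBP} almost surely, and Lemma~\ref{lem-gibbs} applies.
\end{proof}

\subsection{Derivation of the macroscopic equation}
We now use \eqref{sigma-weak} and \eqref{stress}, which hold under the
assumptions of Theorem~\ref{hydro}. It suffices to show that every
subsequence has a further subsequence along which the conclusion holds.

By Proposition~\ref{prop-local} and \eqref{energy}, we may assume that
$(\Theta_N,\eta_N)$ converges in law to $(\Theta,\eta)$, and that the means
$Eh^N$ and $\nabla^NEh^N$ converge weakly in $L^2((0,t)\times\R^d)$. If
$\bar h$ is the limit of the former, the limit of the latter is
$\nabla\bar h$. Since $\bar h=f$ outside $D$ and $D$ is Lipschitz,
$\bar h-f\in L^2(0,t;H^1_0(D))$.

Let $v$ be any comparison function. In \eqref{ito}, write
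\[
 \nabla^Nz^N\cdot\bV'(\nabla^Nh^N)
 =W(\nabla^Nh^N,\nabla^Nv^N)+\nabla^Nz^N\cdot\nabla\sigma(\nabla^Nv^N).
\]
The first term on the right vanishes outside the cells of
$\overline{D_N}$, so
\[
 I_N:=E\int_0^t\!\!\int_DW(\nabla^Nh^N,\nabla^Nv^N)\,d\theta\,ds
 =tN^{-d}|\overline{D_N}|\,E\bigl[W(\eta_N(0),\nabla^Nv^N(\Theta_N))\bigr].
\]
The function $W(a,p)$ is continuous, and by \eqref{coercive} it is bounded
from below when $p$ stays in a bounded set. Fatou's lemma for convergence
in law, followed by Propositions~\ref{prop-local} and \ref{prop-W}, gives
\[
 \liminf_{N\to\infty}I_N\ge t|D|\,E[W(\eta(0),\nabla v(\Theta))]\ge t|D|.
\]
This compensates the term $tN^{-d}|D_N|$ in \eqref{ito}. The remaining
integrands are linear in $z^N$, with deterministic coefficients that
converge uniformly. We conclude that
\begin{equation}\label{evi}
 \limsup_{N\to\infty}\tfrac12E\|h^N(t)-v(t)\|^2\le R(v),
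\end{equation}
where, with $\langle\cdot,\cdot\rangle$ the pairing of $H^{-1}(D)$ and
$H^1_0(D)$,
\[
 R(v)=\tfrac12\|h_0-v(0)\|^2-\int_0^t\Bigl\{
 \langle\partial_sv,\bar h-v\rangle
 +\int_D\nabla\sigma(\nabla v)\cdot\nabla(\bar h-v)\,d\theta\Bigr\}ds.
\]

Since $\nabla\sigma$ is Lipschitz, $R$ is continuous on $f+\mathcal W_t$.
Moreover $R(h)=0$, by \eqref{PDE} tested against $\bar h-h$. From
\eqref{evi},
\[
 \limsup_{N\to\infty}E\|h^N(t)-h(t)\|^2\le4R(v)+2\|v(t)-h(t)\|^2.
\]
Comparison functions are dense in $f+\mathcal W_t$, and the right hand side
tends to zero as $v\to h$. This completes the proof of
Theorem~\ref{hydro}.\qed

\section{Proof of Theorem~\ref{general}}
Section~4 used Assumptions~\ref{ass-uniq} and \ref{ass-sigma} only through
\eqref{sigma-weak} and \eqref{stress}. We now derive both from
Assumption~\ref{ass-pot}. The subadditivity and lamination arguments below
are standard for gradient models, compare \cite{FS97,KL14,S05}. That
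coexisting phases need not obstruct a hydrodynamic limit is known from the
work of Rezakhanlou \cite{R90} on conservative Ginzburg-Landau dynamics. In
this section $c$ and $C$ depend only on $d$ and $V$.

\subsection{Free energy in a box}
Let $Q_n^\circ=\{1,\dots,n-1\}^d$, $n\ge2$. For $\xi:\Z^d\to\R^d$, put
$\|\xi\|_n^2=n^{-d}\sum_{x\in Q_n}|\xi(x)|^2$ and
\[
 \Sigma_n(\xi)=-n^{-d}\log\int
 \exp\Bigl(-\sum_{x\in Q_n}\bV(\xi(x)+\nabla\zeta(x))\Bigr)
 \prod_{x\in Q_n^\circ}d\zeta(x),
\]
where $\zeta=0$ outside $Q_n^\circ$. Let $E_{n,\xi}$ be the corresponding
expectation over $\zeta$. By Jensen's inequality,
\begin{equation}\label{jensen}
 \Sigma_n(\xi+\xi')\le\Sigma_n(\xi)
 +n^{-d}\sum_{Q_n}\xi'\cdot E_{n,\xi}[\bV'(\xi+\nabla\zeta)]
 +\tfrac K2\|\xi'\|_n^2.
\end{equation}

\begin{lemma}\label{lem-box}
\begin{enumerate}
\item We have
$|\Sigma_n(\xi)-\Sigma_n(\xi')|\le C\|\xi-\xi'\|_n(1+\|\xi\|_n+\|\xi'\|_n)$.
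\item If $\xi$ and $\chi:\Z^d\to\R$ are possibly random and
$\sup_xE[|\xi(x)|^2+\chi(x)^2]<\infty$, then
$E|\Sigma_n(\xi+\nabla\chi)-\Sigma_n(\xi)|\to0$ as $n\to\infty$.
\item Let $Y_m=\{y\in n\Z^d;\,y+Q_n\subset Q_m\}$. For $u\in\R^d$ and
bounded $\chi:\Z^d\to\R$,
\[
 \limsup_{m\to\infty}\Sigma_m(u)\le\limsup_{m\to\infty}
 \frac1{|Y_m|}\sum_{y\in Y_m}\Sigma_n(u+\tau_y\nabla\chi)+\frac Cn.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Integration by parts gives
$\sum_{Q_n}E_{n,\xi}[\nabla\zeta\cdot\bV'(\xi+\nabla\zeta)]=|Q_n^\circ|$.
Hence $E_{n,\xi}\|\xi+\nabla\zeta\|_n^2\le C(1+\|\xi\|_n^2)$ by
\eqref{coercive}. Insert this in \eqref{jensen}, use Schwarz's inequality,
and exchange the roles of the two fields.

(2) By translating $\zeta$ we may replace $\chi$ by
$\tilde\chi=\chi1_{\Z^d\setminus Q_n^\circ}$. The gradient of $\tilde\chi$
vanishes at all but $Cn^{d-1}$ sites of $Q_n$. Thus
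$E\|\nabla\tilde\chi\|_n^2\to0$, and (1) applies.

(3) If $G\in C^2(\R)$ and $G''\le2dK$, Jensen's inequality gives
\begin{equation}\label{pin}
 \int_\R e^{-G(r)}\,dr\ge\exp\Bigl(-\int_{-1/2}^{1/2}G(r)\,dr\Bigr)
 \ge e^{-dK}e^{-G(0)}.
\end{equation}
So setting one height to zero, instead of integrating over it, increases a
partition function by a factor of at most $e^{dK}$. In
$\Sigma_m(u+\nabla\chi)$, do this at every site of $Q_m^\circ$ outside the
cubes $y+Q_n^\circ$, $y\in Y_m$. There are at most $dm^d/n+o(m^d)$ such
sites. The remaining integral factorizes over the cubes $y+Q_n$, and the
sites of $Q_m$ not covered by these cubes contribute $o(m^d)$ to the
energy. This proves (3) with $\Sigma_m(u+\nabla\chi)$ on the left. By (2)
we may replace it by $\Sigma_m(u)$.
\end{proof}

\subsection{Surface tension and the thermodynamic identity}
Lemma~\ref{lem-box}(3) with $\chi=0$ shows that
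$\Sigma(u)=\lim_n\Sigma_n(u)$ exists. Since $\sum_{Q_n}\nabla\zeta=0$, the
bound \eqref{growth} gives
\[
 \sum_{Q_n}\bV(u+\nabla\zeta)
 \ge n^d(c|u|^2-C)+c\sum_{Q_n^\circ}(\nabla_1\zeta)^2.
\]
Integrating as in Lemma~\ref{lem-entropy}, we find
$\Sigma(u)\ge c|u|^2-C$. In particular $\Sigma$ is finite, and it is
continuous by Lemma~\ref{lem-box}(1).

\begin{prop}\label{prop-sigma}
The limit \eqref{def-sigma} exists, equals $\Sigma(u)-\Sigma(0)$, and
satisfies \eqref{sigma-weak}.
\end{prop}
\begin{proof}
In $Z_{n,u}$, integrate first over the heights in $Q_n^\circ$. This gives
\[
 Z_{n,u}=\int e^{-n^d\Sigma_n(u+\nabla\chi)}\,d\chi,
\]
where $\chi$ is $n$-periodic and vanishes on $Q_n^\circ\cup\{0\}$. There
are at most $dn^{d-1}$ variables left, so \eqref{pin} yields
$\log Z_{n,u}\ge-n^d\Sigma_n(u)-Cn^{d-1}$.

For the opposite bound, Lemma~\ref{lem-box}(3) gives
$\Sigma_n(u+\nabla\chi)\ge\Sigma(u)-C/n$ for every such $\chi$. Under
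$\mu_{n,u}$ we have
$\max|\chi|\le\sum_{x\in Q_n}\sum_i|\eta_i(x)-u_i|$. By
\eqref{torus-moment} and Markov's inequality, at least half of the integral
therefore comes from $\max|\chi|\le C(1+|u|)n^d$. Hence
$\log Z_{n,u}\le-n^d\Sigma(u)+O(n^{d-1}\log n)$ for fixed $u$, and
$\sigma=\Sigma-\Sigma(0)$ follows.

To prove convexity, fix $q\ne0$ and apply Lemma~\ref{lem-box}(3) to
$\chi(x)=\dist(q\cdot x,L\Z)$. This function is affine on parallel slabs of
equal width, with slopes alternating between $q$ and $-q$, and
$|\nabla\chi|\le|q|$ everywhere. As $m\to\infty$, each of the identities
$\nabla\chi\equiv q$ and $\nabla\chi\equiv-q$ holds on a proportion at
least $\frac12-Cn|q|/L-o(1)$ of the cubes $y+Q_n$, $y\in Y_m$. On the other
cubes $\Sigma_n$ is bounded independently of $L$, by
Lemma~\ref{lem-box}(1). Letting $L\to\infty$ and then $n\to\infty$ gives
the first inequality in
\[
 0\le\Sigma(u+q)+\Sigma(u-q)-2\Sigma(u)\le K|q|^2.
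\]
The second follows by adding \eqref{jensen} for $\xi=u$, $\xi'=\pm q$.
Since $\sigma$ is continuous, its distributional Hessian lies between $0$
and $K$ times the identity. Thus $\sigma$ is convex and $\nabla\sigma$ is
Lipschitz. Finally, $u\cdot\nabla\sigma(u)\ge\sigma(u)\ge c|u|^2-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
It remains to prove \eqref{stress}. Let $\mu\in\Gext$ have tilt $u$, and
let $q\in\R^d$. By \eqref{decomp} and parts (1) and (2) of
Lemma~\ref{lem-box}, for every $\ell$,
\[
 \limsup_{n\to\infty}E^\mu|\Sigma_n(\eta+q)-\Sigma_n(u+q)|
 \le C\delta_\ell(1+|u+q|+\delta_\ell),
\]
where $\delta_\ell^2=E^\mu|\bar\eta_\ell(0)-u|^2\to0$. Hence
$E^\mu[\Sigma_n(\eta+q)]\to\Sigma(u+q)$.

Take $\xi=\eta$ and $\xi'=q$ in \eqref{jensen}, and integrate with respect
to $\mu$. By the DLR equation in $Q_n^\circ$, the field $\eta+\nabla\zeta$
again has law $\mu$. Letting $n\to\infty$, we obtain
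\[
 \sigma(u+q)\le\sigma(u)+q\cdot E^\mu[\bV'(\eta(0))]+\tfrac K2|q|^2,
 \qquad q\in\R^d.
\]
Since $\sigma$ is differentiable by Proposition~\ref{prop-sigma}, this
implies \eqref{stress}. Section~4 now applies without change.
\end{proof}

\end{document}
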